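\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathbb{E}_{\phi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Ph}[1]{\Phi^{(#1)}}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title{Non-Backtracking Spectrum of Degree-Corrected\\ Block Models by Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gulikers, Lelarge and Massouli\'e determined the leading eigenvalues and eigenvectors of the non-backtracking matrix $B$ of the sparse Degree-Corrected Stochastic Block Model. We give a short, self-contained proof of their theorem and of its consequence for community detection.

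The proof does not use the trace method. Let $\rho$ be the branching rate of the graph. For $|z|<\rho^{-1/2}$, the generating function of centred self-avoiding paths inverts $I-zB$ up to a matrix of rank two and an error term. Distinct paths give orthogonal random variables, so the Frobenius norm of the error is bounded by a single second moment. Only the part of the error due to short cycles fails to be small, and a finite geometric series removes it. The bound on the bulk, the outliers and their eigenvectors all follow from this approximate inverse.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $\vec E$ be the set of its edges taken with both orientations. Hashimoto's non-backtracking matrix \cite{Ha} has entries
\[
B_{ef}=\ind{e_2=f_1,\ e_1\ne f_2},\qquad e=(e_1,e_2),\ f=(f_1,f_2)\in\vec E .
\]

We take $G$ from the Degree-Corrected Stochastic Block Model (DC-SBM) \cite{KN}, with two communities and bounded expected degrees. Its expected adjacency matrix has two relevant eigenvalues, $\rho$ and $\mu_2$. Gulikers, Lelarge and Massouli\'e \cite{GLM} proved that each of them appears in the spectrum of $B$ if its modulus exceeds $\sqrt\rho$, and that all other eigenvalues of $B$ have modulus at most $\sqrt\rho+o(1)$. They also identified the leading eigenvectors. The theorems in this paper are theirs. Our contribution is the proof.

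The idea is as follows. The coefficients of the series $(I-zB)^{-1}=\sum_t z^tB^t$ count non-backtracking walks. Keep only the self-avoiding walks, and centre the indicator of each interior edge. The terms become orthogonal, and the new series $Y^0(z)$ is under control for $|z|<\rho^{-1/2}$. Multiplication by $B$ adds one step at the beginning of a path. The mean of that step has rank two. Its centred part gives a longer self-avoiding path, unless the step closes a cycle. Thus
\[
(I-zB)\,Y^0(z)=I-(\text{rank two})-(\text{cycles with a tail})+o(1).
\]
Closing a cycle costs a factor $1/n$, which pays for the $n$ choices of a starting point. So the cycle term has bounded Frobenius norm, and long paths contribute little to it.

\subsection{Community detection background}

For the ordinary Stochastic Block Model (SBM), the detection threshold $\mu_2^2=\rho$ was predicted in \cite{DKMZ}. The negative side was proved in \cite{MNS1}, and the positive side in \cite{Ma,MNS2}. The use of $B$ was proposed in \cite{KMM} and justified by Bordenave, Lelarge and Massouli\'e \cite{BLM}. For the DC-SBM, impossibility below the threshold is proved in \cite{GLM0}, and \cite{GLM} shows that $B$ succeeds above it without knowledge of the weights.

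The method of \cite{BLM} was later streamlined and extended to weighted inhomogeneous graphs \cite{BCN,SM}, and recently to non-uniform hypergraphs \cite{FSZ}. These proofs share a plan. They build approximate eigenvectors on a random tree and transfer them quantitatively to the graph. They then bound the remainder of $B^\ell$ by high traces and apply a perturbation theorem for non-normal matrices.

\subsection{Quasi-Ramanujan property and related methods}

The bound $\sqrt\rho+o(1)$ is an analogue of Friedman's theorem \cite{Fr} for irregular graphs. McKenzie \cite{McK} recently proved a matching lower bound, which applies in particular to Erd\H{o}s--R\'enyi graphs. For regular graphs, the polynomial method \cite{CGTV} gives a short proof of the upper bound, and it has been applied to block models with prescribed degrees \cite{DR}. For undirected graphs with independent edges and bounded mean degree, all the proofs that we know use high traces.

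Several ideas used here come from earlier work. Matrices of centred self-avoiding paths, and the splitting of an edge indicator into its mean and its centred part, are used by Massouli\'e \cite{Ma}, who bounds their norms by the trace method. Second moments of sums over paths are central in \cite{MNS2,HS}. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} replaced high traces by the orthogonality of the coefficients of a power series, namely $\det(I-zX)$ for a matrix $X$ with independent entries. Coste \cite{Co} did the same for sparse directed graphs. We apply this principle to an approximate inverse instead of a determinant. Finding outliers as the zeros of a scalar analytic function is standard for finite-rank perturbations \cite{BN,Tao}.

\subsection{Outline and main differences with earlier proofs}

Section \ref{sec:results} states the results and Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:main} we deduce the main theorem from two propositions.

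The first proposition provides the approximate inverse. Its proof, in Section \ref{sec:paths}, is the new part of the paper. It replaces the decomposition of $B^\ell$ and the five norm bounds of \cite[Section 9 and Appendix D]{GLM}. The weights enter only through the inequality $1^\tp P^t1\le n\|P\|^t$ for the matrix $P$ of edge probabilities. No Bauer--Fike theorem is needed, and the statements on eigenvalues use no branching process.

The second proposition serves to match our eigenvectors with the particular vectors of \cite{GLM} and to prove their orthogonality. It rests on Sections \ref{sec:tree} and \ref{sec:local} and is proved in Section \ref{sec:proplocal}. This part is a reduced version of the local analysis in \cite{BLM,GLM}. At logarithmic depth we need only one expectation, and the law of large numbers is needed only at fixed depth, without a rate.

Section \ref{sec:detection} treats detection. The appendices prove the standard facts on neighbourhoods and trees that we use. We do not recover the intermediate bound on the singular values of $B^\ell$ in \cite[Proposition 4.2]{GLM}, which the argument bypasses.

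\section{Main Results}\label{sec:results}

Let $V=\{1,\dots,n\}$. Each vertex $u$ has a \emph{mark} $x_u=(\sigma_u,\phi_u)$. The spins $\sigma_u\in\{+1,-1\}$ are deterministic, and the two communities have sizes
\begin{equation}\label{eq:gamma}
n_\pm=n/2+O(n^{1-\gamma})\qquad\text{for some }\gamma\in(0,1].
\end{equation}
The weights $\phi_u$ are i.i.d.\ with a law $\nu$ on $[\phi_{\min},\phi_{\max}]\subset(0,\infty)$, whose $j$-th moment is $\Ph j$. Fix $a,b>0$. For a mark $x=(\sigma,\phi)$ put $h_1(x)=\phi$ and $h_2(x)=\sigma\phi$, and let
\[
\kappa(x,x')=\tfrac{a+b}{2}\,h_1(x)h_1(x')+\tfrac{a-b}{2}\,h_2(x)h_2(x').
\]
Thus $\kappa$ equals $a\phi\phi'$ for equal spins and $b\phi\phi'$ for opposite spins. Given the weights, the edges $\{u,v\}$ are present independently with probabilities $\kappa(x_u,x_v)/n$. Set
\[
\rho=\mu_1=\tfrac{a+b}{2}\Ph2,\qquad \mu_2=\tfrac{a-b}{2}\Ph2,\qquad K=(a\vee b)\,\phi_{\max}^2 .
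\]
Then $\kappa\le K$ and $|\mu_2|<\rho\le K$. Call $k\in\{1,2\}$ \emph{informative} if $\mu_k^2>\rho$. We assume throughout that $\rho>1$, that is, that $k=1$ is informative. This is automatic when $\mu_2^2>\rho$.

For a vector $y$ indexed by $\vec E$ write $\check y(e_1,e_2)=y(e_2,e_1)$. The candidate eigenvectors of \cite{GLM} are
\[
\zeta_k=\frac{B^\ell B^{*\ell}\check\chi_k}{\|B^\ell B^{*\ell}\check\chi_k\|},\qquad\text{where }\chi_k(e)=h_k(x_{e_2}).
\]
(We have dropped a factor $1/\sqrt2$ from $\chi_k$, which does not change $\zeta_k$.) We allow any integers $\ell=\ell(n)$ with
\begin{equation}\label{eq:ell}
\ell\to\infty,\qquad K^\ell\le n^{\gamma/40}.
\end{equation}
This includes the choice $\ell=C_{\min}\log_\rho n$ of \cite[Section 2.1]{GLM}, for which $(2(a+b)\phi_{\max}^2)^\ell\le n^{\gamma/40}$.

Order the eigenvalues of $B$, with algebraic multiplicity, so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Let $\xi_k$ be a unit eigenvector for $\lambda_k$.

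\begin{theorem}[Theorem 2.1 in \cite{GLM}]\label{th:main}
Assume \eqref{eq:gamma} and \eqref{eq:ell}.

If $\mu_2^2>\rho$, then with high probability
\[
\lambda_1=\rho+o(1),\qquad\lambda_2=\mu_2+o(1),\qquad|\lambda_i|\le\sqrt\rho+o(1)\quad(i\ge3).
\]
Moreover $|\langle\xi_k,\zeta_k\rangle|=1-o(1)$ for $k=1,2$, and $\langle\xi_1,\xi_2\rangle=o(1)$.

If $\rho>1$ and $\mu_2^2\le\rho$, then with high probability
\[
\lambda_1=\rho+o(1),\qquad|\lambda_i|\le\sqrt\rho+o(1)\quad(i\ge2),
\]
and $|\langle\xi_1,\zeta_1\rangle|=1-o(1)$.
\end{theorem}

An estimator $\hat\sigma$ has \emph{positive overlap} if, for some $\delta>0$, with high probability it agrees with one of $\sigma$ and $-\sigma$ on at least $(\frac12+\delta)n$ vertices.

\begin{theorem}[Theorem 2.2 in \cite{GLM}]\label{th:detect}
Assume \eqref{eq:gamma} and $\mu_2^2>\rho$. Take $\xi_2$ real, with either sign. There is a deterministic $\tau\in\mathbb R$ for which the following estimator has positive overlap: $\hat\sigma_v=+1$ if $\sum_{e:e_2=v}\xi_2(e)>\tau/\sqrt n$, and $\hat\sigma_v=-1$ otherwise.
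\end{theorem}

\subsection{Notation}

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. For a matrix $X$, $\|X\|_F\ge\|X\|$ is the Frobenius norm and $|X|_1=\sum_{e,f}|X_{ef}|$. The transpose $X^\tp$ involves no complex conjugation. Constants $C$ do not depend on $n$ and may change from line to line. For vectors and matrices, $\OP$ and $\oP$ refer to the norm $\|\cdot\|$. We abbreviate ``with probability tending to one'' to w.h.p.

For quantities depending on $n$ and on an integer $t$, we write $X\approx X'$ if
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\PP(\|X-X'\|>\epsilon)=0\qquad\text{for every }\epsilon>0.
\]
If neither side depends on $t$, this means $X-X'=\oP(1)$.

The \emph{ball} $(G,v)_t$ is the subgraph induced by the vertices within distance $t$ of $v$, rooted at $v$ and carrying its marks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetry of the non-backtracking matrix}

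Let $J$ be the involution $y\mapsto\check y$. Reversing walks gives $B^*=B^\tp=JBJ$. Hence $B$ is symmetric for the symmetric bilinear form
\[
[y,y']=\check y^\tp y',\qquad\text{which satisfies }|[y,y']|\le\|y\|\,\|y'\|.
\]
In particular, $B\xi=\lambda\xi$ implies $\check\xi^\tp B=\lambda\check\xi^\tp$.

\subsection{The matrix of edge probabilities}

Put $P_{uv}=\kappa(x_u,x_v)/n\le K/n$ for all $u,v$, including $u=v$. With $\hat h_k=(n\Ph2)^{-1/2}(h_k(x_u))_{u\in V}$ we have $P=\sum_k\mu_k\hat h_k\hat h_k^\tp$. By the law of large numbers there is a deterministic sequence $\epsilon_n\to0$ such that, w.h.p., the Gram matrix of $\hat h_1,\hat h_2$ is within $\epsilon_n$ of the identity.

We write $\Ep$ for the expectation given weights with this property. All bounds on $\Ep$ hold for large $n$, uniformly over such weights. The $\OP$ and $\oP$ bounds that they imply therefore also hold unconditionally.

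In the basis $\hat h_1,\hat h_2$, the restriction of $P$ to their span has matrix $\mathrm{diag}(\mu_1,\mu_2)+o(1)$. Since $\mu_1\ne\mu_2$, there are orthonormal vectors $\psi_1,\psi_2$ with
\begin{equation}\label{eq:P}
P=\sum_{k=1,2}m_k\psi_k\psi_k^\tp,\qquad m_k=\mu_k+o(1),\qquad\|\psi_k-\hat h_k\|_\infty=o(n^{-1/2}).
\end{equation}
We put $m=m_1=\|P\|\le K$, and $\omega_k(e)=\psi_k(e_2)$ for $e\in\vec E$.

\subsection{Growth and cycles of neighbourhoods}

The next lemma is standard; see \cite[Section 6]{GLM}. It is proved in Appendix \ref{app:balls}.

\begin{lemma}\label{lm:balls}
Let $R=\lfloor\frac{\gamma}{10}\log_Kn\rfloor$. The following hold w.h.p.
\begin{enumerate}[(i)]
\item For all $t\ge0$, every ball of radius $t$ has at most $Cm^t\log n$ vertices.
\item Every ball of radius $R$ contains at most one cycle, and at most $n^{1/3}$ of these balls contain one.
\item For $t<R$, the entries of $B^t$ are at most $3$, and its row and column sums are at most $Cm^t\log n$.
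\end{enumerate}
\end{lemma}

By (iii), $\|B\|\le C\log n$, and each column of $B^t$ has Euclidean norm at most $C(m^t\log n)^{1/2}$. Writing a matrix $X$ as the sum of its single entries, we get
\begin{equation}\label{eq:spread}
\|B^tX\|\le C(m^t\log n)^{1/2}\,|X|_1\qquad(t<R).
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We treat both cases together. We use the following two propositions, proved in Sections \ref{sec:paths} and \ref{sec:proplocal}.

\begin{proposition}[Approximate inverse]\label{prop:inverse}
Fix $0<r<\rho^{-1/2}$. There are a square matrix $Y(z)$ and vectors $y_k(z)=\sum_{t\ge0}z^ty_{k,t}$, $k=1,2$, indexed by $\vec E$, whose entries are real polynomials in $z$, such that uniformly over complex $|z|\le r$:
\begin{enumerate}[(i)]
\item $(I-zB)Y(z)=I-z^2\sum_{k=1,2}m_k\,\omega_k\,\check y_k(z)^\tp+\oP(1)$, and $\|Y(z)\|=\OP(\sqrt n)$;
\item $(I-zB)y_k(z)=(1-zm_k)\,\omega_k+\OP(n^{-1/2})$;
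\item $[\omega_k,y_k(z)]=\mu_k+\oP(1)$;
\item $y_{k,0}=\omega_k$ and $\Ep\|y_{k,t}\|^2\le Cm^t$ for all $t$, so that $\|y_k(z)\|=\OP(1)$.
\end{enumerate}
\end{proposition}

For informative $k$, put $\beta_{k,t}=n^{-1/2}\mu_k^{-t}B^t\chi_k$.

\begin{proposition}[Local estimates]\label{prop:local}
\leavevmode
\begin{enumerate}[(i)]
\item For fixed $t$, $\|B^t1\|=\OP(\sqrt n)$. If $\mu_2^2>\rho$, then also $\langle\beta_{1,t},\beta_{2,t}\rangle=\oP(1)$.
\item For informative $k$ there is a constant $c_k\ne0$ such that $n^{-1/2}\mu_k^{-2\ell}B^\ell B^{*\ell}\check\chi_k\approx c_k\beta_{k,t}$.
\end{enumerate}
\end{proposition}

Take $r<\rho^{-1/2}$ with $r>1/|\mu_k|$ for each informative $k$. For those $k$, let $\DD_k$ be the open disc of radius $\epsilon$ centred at $1/\mu_k$. Take $\epsilon$ so small that the closures of the discs are disjoint and lie in $\{0<|z|<r\}$. Let
\[
\Omega=\{|z|\le r\}\setminus\bigcup_{k\text{ informative}}\DD_k .
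\]
We show that w.h.p.\ $\det(I-zB)$ has no zero in $\Omega$ and exactly one zero in each $\DD_k$, counted with multiplicity. Its zeros are the reciprocals of the non-zero eigenvalues of $B$. As $r$ can be arbitrarily close to $\rho^{-1/2}$ and $\epsilon$ arbitrarily small, this proves all the claims on eigenvalues.

\subsection{The bulk}

For large $n$, both $|1-zm_1|$ and $|1-zm_2|$ are bounded away from zero on $\Omega$. For a non-informative index this holds because $r|\mu_2|\le r\sqrt\rho<1$. Put
\[
H(z)=Y(z)+\sum_{j=1,2}\frac{z^2m_j}{1-zm_j}\,y_j(z)\,\check y_j(z)^\tp .
\]
Parts (i), (ii) and (iv) of Proposition \ref{prop:inverse} give
\begin{equation}\label{eq:H}
(I-zB)H(z)=I+\mathcal E(z),\qquad\sup_{z\in\Omega}\|\mathcal E(z)\|=\oP(1).
\end{equation}
So w.h.p.\ $N(z)=(I-zB)^{-1}$ exists on all of $\Omega$. It equals $H(I+\mathcal E)^{-1}$, whence $\sup_\Omega\|N\|=\OP(\sqrt n)$.

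\subsection{The outliers}

Let $k$ be informative. For large $n$ we have $1/m_k\in\DD_k$.

\emph{There is at most one zero in $\DD_k$.} W.h.p.\ $\|\mathcal E\|<1$ on $\partial\DD_k$. Then $\det(I+s\mathcal E)$ does not vanish there for $0\le s\le1$, so $\det(I+\mathcal E)$ has winding number zero along $\partial\DD_k$. By \eqref{eq:H} and the argument principle, the number of zeros of $\det(I-zB)$ in $\DD_k$ is at most the number of poles of $\det H$. In this disc $H$ is a holomorphic matrix plus $(1-zm_k)^{-1}$ times a holomorphic matrix of rank at most one. A determinant is affine along a direction of rank one. Hence $\det H$ has at most one pole, counted with multiplicity.

\emph{There is at least one zero in $\DD_k$.} Put $q=1-zm_k$ and $\eta=(I-zB)y_k-q\omega_k=\OP(n^{-1/2})$. On $\partial\DD_k$ we have $qN\omega_k=y_k-N\eta$. Using this twice, together with the symmetry of $N$ for $[\cdot,\cdot]$,
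\[
q^2[\omega_k,N\omega_k]=q[\omega_k,y_k]-[qN\omega_k,\eta]=q[\omega_k,y_k]-[y_k,\eta]+[N\eta,\eta].
\]
The last two terms are $\OP(n^{-1/2})$. By Proposition \ref{prop:inverse} (iii), the function $q[\omega_k,N\omega_k]-\mu_k$ is therefore $\oP(1)$ uniformly on $\partial\DD_k$. If $\det(I-zB)$ has no zero in $\DD_k$, this function is holomorphic there and takes the value $-\mu_k$ at $z=1/m_k$. W.h.p.\ the maximum principle excludes this.

\subsection{The eigenvectors}

Let $k$ be informative and $z_k=1/\lambda_k$. W.h.p.\ $z_k$ is the only zero of a real polynomial in $\DD_k$, so it is real, and we take $\xi_k$ real. We have $\check\xi_k^\tp(I-z_kB)=0$. Multiply (i) and (ii) of Proposition \ref{prop:inverse}, at $z=z_k$, on the left by $\check\xi_k^\tp$. This gives
\[
\xi_k=z_k^2\sum_{j=1,2}m_j[\xi_k,\omega_j]\,y_j(z_k)+\oP(1),\qquad(1-z_km_j)[\xi_k,\omega_j]=\oP(1).
\]
Since $\mu_1\ne\mu_2$, the second relation shows that $[\xi_k,\omega_j]=\oP(1)$ for $j\ne k$. So, up to $\oP(1)$, the vector $\xi_k$ is a multiple of $y_k(z_k)$, with a real coefficient that is $\OP(1)$.

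Next compare the coefficients of $z^t$ in Proposition \ref{prop:inverse} (ii), using Cauchy's estimate for the error. As $\|B\|\le C\log n$, induction gives, for each fixed $t\ge1$,
\[
y_{k,t}=B^t\omega_k-m_kB^{t-1}\omega_k+\oP(1).
\]
Since $z_k=1/m_k+\oP(1)$, the partial sums of $y_k(z_k)$ telescope:
\[
\sum_{j\le t}z_k^jy_{k,j}=m_k^{-t}B^t\omega_k+\oP(1)=(\Ph2)^{-1/2}\beta_{k,t}+\oP(1).
\]
The last step uses \eqref{eq:P}, the non-negativity of $B$ and $\|B^t1\|=\OP(\sqrt n)$. The rest of the series has norm at most $\sum_{j>t}r^j\|y_{k,j}\|\approx0$, by Proposition \ref{prop:inverse} (iv). Therefore
\begin{equation}\label{eq:xi}
\xi_k\approx\alpha_k\beta_{k,t}
\end{equation}
for a real $\alpha_k=\OP(1)$ that does not depend on $t$.

By \eqref{eq:xi} and Proposition \ref{prop:local} (ii), the unit vector $\xi_k$ is within $\oP(1)$ of a multiple of $B^\ell B^{*\ell}\check\chi_k$. Thus $|\langle\xi_k,\zeta_k\rangle|=1-\oP(1)$. If both indices are informative, then
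\[
\langle\xi_1,\xi_2\rangle\approx\alpha_1\alpha_2\langle\beta_{1,t},\beta_{2,t}\rangle\approx0
\]
by Proposition \ref{prop:local} (i). This proves Theorem \ref{th:main}. \qed

\section{Self-avoiding paths: Proof of Proposition \ref{prop:inverse}}\label{sec:paths}

Let $A$ be the adjacency matrix, and put $\uA_{uv}=A_{uv}-P_{uv}$ for $u\ne v$. For a set $S$ of edges of the complete graph on $V$, we write $A_S$, $\uA_S$ and $P_S$ for the products of the corresponding entries over $S$. Empty products equal one.

Let $\Gamma_t$ be the set of sequences $w=(w_0,\dots,w_t)$ of \emph{distinct} vertices. We call them paths; they need not lie in $G$. In a subscript, a path stands for its set of unoriented edges. The set $\Gamma_t$ is empty for $t\ge n$, and
\begin{equation}\label{eq:count}
\sum_{w\in\Gamma_t}P_w\le1^\tp P^t1\le nm^t .
\end{equation}
Constants in this section do not depend on $t$. Fix $\theta<1$ such that $r\sqrt m\le\theta$ for large $n$.

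\subsection{A one-step recursion}

For an ordered pair $e$ of distinct vertices and $w\in\Gamma_t$, define three coefficients:
\begin{align*}
c^Y(e,w)&=\ind{w_0=e_2,\ e_1\notin w},\\
c^L(e,w)&=\ind{w_0=e_2,\ e_1\in\{w_2,\dots,w_t\}},\\
c^D(e,w)&=P_{e_2w_0}\ind{w_0=e_1\text{ or }e_2\in w}.
\end{align*}
In the first, $e$ followed by $w$ is a path. In the second, $e$ and $w$ form a cycle with a tail. With each coefficient $c$ we associate a matrix (for $t\ge1$) and two vectors (for $t\ge0$), indexed by $\vec E$:
\begin{equation}\label{eq:def}
(e,f)\mapsto\sum_{w\in\Gamma_t:\,(w_{t-1},w_t)=f}c(e,w)\,\uA_{w\setminus f},
\qquad
e\mapsto\sum_{w\in\Gamma_t}c(e,w)\,\uA_w\,\psi_k(w_t).
\end{equation}
For $c=c^Y,c^L,c^D$ we call the matrices $Y_t,L_t,D_t$ and the vectors $y_{k,t},y^L_{k,t},y^D_{k,t}$. Thus $Y_1=B$ and $y_{k,0}=\omega_k$. We also put $Y_0=I$ and
\[
s_{jk,t}=\sum_{w\in\Gamma_t}\psi_j(w_0)\,\uA_w\,\psi_k(w_t),\qquad\text{so that }s_{jk,0}=\ind{j=k}.
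\]

\begin{lemma}\label{lm:rec}
We have
\begin{align}
BY_t&=Y_{t+1}+L_{t+1}-D_t+\sum_{k=1,2}m_k\,\omega_k\,\check y_{k,t-1}^\tp&&(t\ge1),\label{eq:recY}\\
By_{k,t}&=y_{k,t+1}+y^L_{k,t+1}-y^D_{k,t}+\sum_{j=1,2}m_j\,s_{jk,t}\,\omega_j&&(t\ge0).\label{eq:recy}
\end{align}
\end{lemma}

\begin{proof}
Multiplication by $B$ on the left replaces $c^Y(e,w)$ in \eqref{eq:def} by
\[
A_{e_2w_0}\ind{w_0\ne e_1,\ e_2\notin w}
=\uA_{e_2w_0}\ind{w_0\ne e_1,\ e_2\notin w}-c^D(e,w)+P_{e_2w_0}.
\]
In the first term on the right, prefix $e_2$ to $w$. This produces each path of $\Gamma_{t+1}$ that starts at $e_2$ and whose second vertex is not $e_1$. Such a path either avoids $e_1$ or meets it later, and these are the cases $c^Y$ and $c^L$. In the last term, write $P_{e_2w_0}=\sum_jm_j\omega_j(e)\psi_j(w_0)$. This gives \eqref{eq:recy}. For \eqref{eq:recY}, reverse the paths to see that
\[
\sum_{w\in\Gamma_t:\,(w_{t-1},w_t)=f}\psi_k(w_0)\,\uA_{w\setminus f}=y_{k,t-1}(f_2,f_1).\qedhere
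\]
\end{proof}

\subsection{Second moments}

\begin{lemma}\label{lm:orth}
Let $S$ be a set of at most two edges. Let $(S_i)$ be a finite family of edge sets in which no set occurs more than twice, and let the real numbers $c_i$ depend only on the marks. Then
\[
\Ep\Big[A_S\Big(\sum_ic_i\uA_{S_i}\Big)^2\Big]\le8\sum_ic_i^2\,P_{S\cup S_i}.
\]
\end{lemma}

\begin{proof}
Split the indices into at most eight classes, in each of which $S_i\cap S$ is constant and the sets $S_i\setminus S$ are distinct. Within a class, the common factor $\uA_{S_i\cap S}$ has modulus at most one. The variables $\uA_{S_i\setminus S}$ are independent of $A_S$, are pairwise orthogonal, and have second moments at most $P_{S_i\setminus S}$. So the bound holds for each class with constant $1$. Cauchy--Schwarz over the classes concludes.
\end{proof}

For each of the three coefficients put
\[
W_t(c)=\sum_{w\in\Gamma_t}\sum_ec(e,w)^2P_{w\cup e},
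\]
where $e$ runs over all ordered pairs of distinct vertices. Apply Lemma \ref{lm:orth} to each entry in \eqref{eq:def}, with $S=\{e,f\}$ or $S=\{e\}$. The factor $A_S$ records that the indices belong to $\vec E$. In each entry at most two non-zero terms share an edge set: a non-empty edge set determines a path up to reversal, and the empty set occurs only for $w=f$ in the matrices and for $w=(e_1)$ or $(e_2)$ in the vectors. It follows that the squared Frobenius norm of the matrix has mean at most $8W_t(c)$. Since $\|\psi_k\|_\infty^2\le C/n$, the squared norm of each vector has mean at most $CW_t(c)/n$.

Now fix $w$ and sum over $e$.
\begin{itemize}
\item For $c^Y$ the sum is at most $P_w\sum_uP_{uw_0}\le KP_w$.
\item For $c^L$ there are at most $t$ choices of $e$, and none is an edge of $w$. The sum is at most $t(K/n)P_w$.
\item For $c^D$ the pair $e$ meets $w$. At most $2t$ such pairs are edges of $w$, and the others have $\sum_eP_e\le2(t+1)K$. As $c^D\le K/n$, the sum is at most $C(t+1)n^{-2}P_w$.
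\end{itemize}
With \eqref{eq:count} we obtain
\begin{equation}\label{eq:moments}
\begin{aligned}
\Ep\|Y_t\|_F^2&\le Cnm^t,&\Ep\|y_{k,t}\|^2&\le Cm^t,\\
\Ep\|L_t\|_F^2&\le Ctm^t,&\Ep\|y^L_{k,t}\|^2&\le Ctm^t/n,\\
\Ep\|D_t\|_F^2&\le Ctm^t/n,\qquad&\Ep\|y^D_{k,t}\|^2&\le C(t+1)m^t/n^2 .
\end{aligned}
\end{equation}
Similarly, Lemma \ref{lm:orth} with $S=\emptyset$ gives, for $t\ge1$ and coefficients $c_w$ depending only on the marks,
\begin{equation}\label{eq:scalar}
\Ep\Big(\sum_{w\in\Gamma_t}c_w\uA_w\Big)^2\le Cm^t/n\qquad\text{if }\max_w|c_w|=O(1/n).
\end{equation}
This applies in particular to $s_{jk,t}$. Finally, $\Ep|\uA_{uv}|\le2P_{uv}$, and $e$ is not an edge of $w$ when $c^L(e,w)=1$. Hence
\begin{equation}\label{eq:l1}
\Ep|L_t|_1\le2^tW_t(c^L)\le Kt(2m)^t .
\end{equation}

\subsection{Summing the series}

We bound a series $\sum_tz^tX_t$, uniformly over $|z|\le r$, by applying Markov's inequality to $\sum_tr^t\|X_t\|$ and using $r\sqrt m\le\theta<1$. Part (iv) is contained in \eqref{eq:moments}.

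\emph{Proof of (ii).} Multiply \eqref{eq:recy} by $z^{t+1}$ and sum over $t\ge0$:
\[
(I-zB)y_k(z)-(1-zm_k)\omega_k
=\sum_{t\ge0}z^{t+1}\big(y^D_{k,t}-y^L_{k,t+1}\big)-\sum_jm_j\omega_j\sum_{t\ge1}z^{t+1}s_{jk,t}.
\]
The right side is $\OP(n^{-1/2})$ by \eqref{eq:moments} and \eqref{eq:scalar}.

\emph{Proof of (iii).} Splitting $A=\uA+P$ on the edge $e$ gives
\[
[\omega_k,y_{k,t}]=\sum_{e\in\vec E}\psi_k(e_1)y_{k,t}(e)
=s_{kk,t+1}+\sum_{w\in\Gamma_t}\Big(\sum_{u\notin w}\psi_k(u)P_{uw_0}\psi_k(w_t)\Big)\uA_w .
\]
For $t=0$ the last sum is $m_k+O(1/n)$. All other terms are covered by \eqref{eq:scalar}. Hence $[\omega_k,y_k(z)]=m_k+\OP(n^{-1/2})$.

\emph{Proof of (i).} Let $Y^0(z)=\sum_{t\ge0}z^tY_t$, which is $\OP(\sqrt n)$. By \eqref{eq:recY} and $Y_1=B$,
\[
(I-zB)Y^0(z)=I-z^2\sum_km_k\omega_k\check y_k(z)^\tp-\sum_{t\ge2}z^tL_t+\sum_{t\ge1}z^{t+1}D_t .
\]
Put $t_0=\lfloor\sqrt{\log n}\rfloor$. By \eqref{eq:moments}, the last sum and $\sum_{t>t_0}z^tL_t$ are both $\oP(1)$.

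There remains $L(z)=\sum_{2\le t\le t_0}z^tL_t$. It need not be small, since $G$ contains short cycles with probability bounded away from zero. However, \eqref{eq:l1} shows that w.h.p.\ $\sup_{|z|\le r}|L(z)|_1\le n^{o(1)}$. By \eqref{eq:spread}, w.h.p.
\[
\|z^jB^jL(z)\|\le\theta^jn^{o(1)}\qquad\text{for all }j<R\text{ and }|z|\le r.
\]
We set
\[
Y(z)=Y^0(z)+\sum_{j=0}^{R-2}z^jB^jL(z).
\]
The added term has norm at most $n^{o(1)}$. Multiplied by $I-zB$, it gives $L(z)-z^{R-1}B^{R-1}L(z)$. The first part cancels the remaining error. The second has norm at most $\theta^{R-1}n^{o(1)}$, which tends to zero because $R$ is of order $\log n$. \qed

\section{The branching process}\label{sec:tree}

Let $\pi$ be the law of a mark with a uniform spin and an independent weight of law $\nu$. Let $T$ be the following random marked tree. Its root $o$ has a mark of law $\pi$. Independently for each vertex, the marks of the children of a vertex with mark $x$ form a Poisson process of intensity $\kappa(x,x')\pi(dx')$. The law of $T$ is invariant under flipping all spins.

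We write $\E_x$ for the expectation given $x_o=x$, and $\|F\|_*=\sup_x(\E_xF^2)^{1/2}$. Let $|u|$ be the depth of $u$, and $T^u$ the subtree rooted at $u$. For a function $g$ on marks, put $Z_t(g)=\sum_{|u|=t}g(x_u)$, and let $Z^u_t(g)$ be the same quantity for $T^u$.

Fix an informative $k$ and write $h=h_k$, $\mu=\mu_k$. Define $M_t=\mu^{-t}Z_t(h)$ and
\[
Q_\ell=\sum_{t=0}^{\ell-1}\sum_{|u|=t}F_{t,\ell}(T^u),\qquad
F_{t,\ell}(T)=\sum_{|v|=|v'|=1,\ v\ne v'}Z^v_t(h)\,Z^{v'}_{\ell-t-1}(1).
\]
These are the Kesten--Stigum martingale \cite{KS} and the cross-generation functional of \cite{BLM} and \cite[Section 5.3]{GLM}. If $B$ and $\chi_k$ are formed on $T$, and $u$ is a child of $o$, then
\begin{equation}\label{eq:ontree}
(B^t\chi_k)(o,u)=\mu^tM_t(T^u),\qquad
(B^\ell B^{*\ell}\check\chi_k)(o,u)=Q_\ell(T^u)+h(x_o)Z^u_\ell(1).
\end{equation}
To see the second identity, note that $B^\ell B^{*\ell}\check\chi_k=B^\ell JB^\ell\chi_k$. So we sum $h$ over the endpoints of the walks that descend $\ell$ steps from $u$, reverse their last step, and make $\ell$ further non-backtracking steps. Such a walk either ends at $o$, or climbs to some depth $t<\ell$ of $T^u$ and then descends $t+1$ steps through a different child.

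\begin{lemma}\label{lm:tree}
We have $\|Z_t(1)\|_*\le C\rho^t$. In the norm $\|\cdot\|_*$, $M_t$ converges to a limit $M_\infty$, and $\mu^{-2\ell}Q_\ell$ converges to $c_kM_\infty$, where
\[
c_k=\frac{\Ph1\Ph3}{(\Ph2)^2}\,\frac{\mu\rho}{\mu^2-\rho}\ne0 .
\]
\end{lemma}

The proof is in Appendix \ref{app:tree}.

\section{Local neighbourhoods and a weak law of large numbers}\label{sec:local}

Instead of constructing a coupling, we compare the probabilities of seeing a given tree. A measurable function $F(G,v)$ is \emph{$t$-local} if it depends only on the marked ball $(G,v)_t$, up to isomorphism. For an unmarked rooted tree $U$ of depth at most $t$, let $F_U$ be $F$ multiplied by the indicator that this ball has shape $U$. The two statements below are proved in Appendix \ref{app:local}. The second is of a standard type; see \cite{BJR}.

\begin{lemma}\label{lm:density}
Uniformly over $t$, over $t$-local $F\ge0$ and over trees $U$ with at most $n^{\gamma/3}$ vertices,
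\[
\E\sum_vF_U(G,v)=(1+o(1))\,n\,\E F_U(T,o).
\]
The expected sum of $F_U(G,v)F_U(G,v')$ over the ordered pairs $v,v'$ with disjoint balls is $(1+o(1))(n\,\E F_U(T,o))^2$.
\end{lemma}

\begin{proposition}\label{prop:lln}
Fix $t$. If $F$ is $t$-local and $|F|$ is bounded by a polynomial in the number of vertices of the ball, then $\frac1n\sum_vF(G,v)\to\E F(T,o)$ in probability.
\end{proposition}

\section{Proof of Proposition \ref{prop:local}}\label{sec:proplocal}

(i) Apply Proposition \ref{prop:lln} to the $(t+1)$-local functions
\[
\sum_{e:e_1=v}(B^t1)(e)^2\qquad\text{and}\qquad\sum_{e:e_1=v}(B^t\chi_1)(e)\,(B^t\chi_2)(e).
\]
The second changes sign when all spins are flipped, so its mean on $T$ is zero.

(ii) Fix $t$, and let $n$ be so large that $t\le\ell$ and $2\ell+1\le R$. Put
\[
\Delta=\mu_k^{-2\ell}B^\ell B^{*\ell}\check\chi_k-c_k\mu_k^{-t}B^t\chi_k,\qquad F(G,v)=\sum_{e:e_1=v}\Delta(e)^2 .
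\]
The function $F$ is $(2\ell+1)$-local, and we must show that $\frac1n\sum_vF(G,v)\approx0$.

On the event of Lemma \ref{lm:balls}, all degrees are $O(\log n)$, and $|\Delta(e)|\le CK^{2\ell}\log^2n\le Cn^{1/20}\log^2n$. So the at most $n^{1/3}$ vertices whose ball contains a cycle contribute $o(n)$ to the sum. On the same event, every other ball is a tree with at most $CK^R\log n\le n^{\gamma/3}$ vertices. By Lemma \ref{lm:density}, summed over $U$, the expected contribution of all such trees is at most $(1+o(1))\,n\,\E F(T,o)$.

The root of $T$ has at most $K$ children on average. By \eqref{eq:ontree} and Lemma \ref{lm:tree},
\[
\E F(T,o)\le K\Big(\|\mu_k^{-2\ell}Q_\ell-c_kM_t\|_*+C(\rho/\mu_k^2)^\ell\Big)^2 .
\]
As $n\to\infty$, the right side tends to $Kc_k^2\|M_\infty-M_t\|_*^2$, which tends to zero as $t\to\infty$. Markov's inequality concludes. \qed

\section{Detection: Proof of Theorem \ref{th:detect}}\label{sec:detection}

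As in \cite{BLM,GLM}, we find the limiting law of the statistic in each community and show that the two laws have different means. Take $k=2$ in Section \ref{sec:tree}.

By Proposition \ref{prop:lln} and Lemma \ref{lm:tree}, $\|\beta_{2,t}\|\approx s$, where $s^2=\E\sum_{|u|=1}M_\infty(T^u)^2$. We have $s>0$ because $\E_xM_\infty=h_2(x)\ne0$. Since $\|\xi_2\|=1$, relation \eqref{eq:xi} forces $|\alpha_2|\to1/s$ in probability. With $\varsigma=\mathrm{sign}(\alpha_2)$ we thus have $\varsigma\xi_2\approx\beta_{2,t}/s$. Put
\[
I(v)=\sqrt n\sum_{e:e_2=v}\xi_2(e),\qquad I_t(v)=\frac{1}{s\mu_2^t}\sum_{e:e_2=v}(B^t\chi_2)(e).
\]
By Cauchy--Schwarz,
\[
\frac1n\sum_v|\varsigma I(v)-I_t(v)|\le(|\vec E|/n)^{1/2}\,\|\varsigma\xi_2-\beta_{2,t}/s\|\approx0 .
\]
For $t\ge1$ the function $I_t$ is $t$-local. At the root of $T$ it equals $(d-1)M_t/s$, where $d$ is the degree of the root. Let $X=(d-1)M_\infty/s$. Apply Proposition \ref{prop:lln} to bounded Lipschitz functions of $(\sigma_v,I_t(v))$ and let $t\to\infty$. We find that the empirical law of $(\sigma_v,\varsigma I(v))$ converges weakly, in probability, to the law of $(\sigma_o,X)$.

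By spin symmetry, $(\sigma_o,X)$ and $(-\sigma_o,-X)$ have the same law. Hence the empirical law of $(\varsigma\sigma_v,I(v))$ has the same limit, whatever the value of $\varsigma$. If $\tau$ is not an atom of $X$, the fraction of vertices with $\hat\sigma_v=\varsigma\sigma_v$ therefore converges in probability to $\frac12+\frac12p(\tau)$, where
\[
p(\tau)=\PP(X>\tau\mid\sigma_o=+1)-\PP(X>\tau\mid\sigma_o=-1).
\]

Now $(d-1)M_t=\mu_2^{-t}\sum_{v\ne v'}Z^v_{t-1}(h_2)$, the sum being over ordered pairs of distinct children of the root. These children form a Poisson process, so $\E_x[(d-1)M_t]=h_2(x)\,\E_xd$. Letting $t\to\infty$, we see that $\E_xX$ has the sign of the spin of $x$. Thus
\[
\int_{\mathbb R}p(\tau)\,d\tau=\E[X\mid\sigma_o=+1]-\E[X\mid\sigma_o=-1]>0,
\]
and $p(\tau)>0$ for some $\tau$ that is not an atom of $X$. \qed

\appendix

\section{Proofs of Section \ref{sec:prelim}}\label{app:balls}

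\begin{proof}[Proof of Lemma \ref{lm:balls}]
(i) Condition on the weights. The entries of $g=\sqrt n\,\psi_1$ lie between two positive constants, and $Pg=mg$. Fix $v$ and let $S_t$ be the sum of $g$ over the vertices at distance $t$ from $v$. Let $\mathcal F_t$ record the edges at all vertices at distance less than $t$. Given $\mathcal F_t$, the edges from vertices at distance $t$ to vertices not yet reached are still independent, with their original probabilities. So there is a constant $C_0$ such that, for $0\le s\le1$,
\[
\Ep[e^{sS_{t+1}}\mid\mathcal F_t]\le\exp\Big(\sum_{u:\,\mathrm{dist}(v,u)=t}\ \sum_{u'}P_{uu'}(e^{sg(u')}-1)\Big)\le\exp\big(ms(1+C_0s)S_t\big).
\]
Put $s_t=\delta m^{-t}(1+m^{-t})$, with a constant $0<\delta\le\frac12$ such that $4C_0\delta\le m-1$. Writing $p=m^{-t-1}\le1$, we have
\[
(1+p)(1+C_0s_{t+1})\le1+p+4C_0\delta p\le1+mp,
\]
which says that $ms_{t+1}(1+C_0s_{t+1})\le s_t$. Hence $e^{s_tS_t}$ is a positive supermartingale with a bounded initial value. By the maximal inequality, it ever exceeds $n^2$ with probability $O(n^{-2})$. A union bound over $v$ shows that w.h.p.\ $S_t\le Cm^t\log n$ for all $v$ and $t$. Summing over distances gives (i).

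(ii) Suppose that a ball of radius $R$ contains two cycles. Take two edges outside a breadth-first spanning tree, together with the tree paths from their endpoints to the root, and repeatedly delete vertices of degree one. What remains is connected and has $j\le4R+1$ vertices and $j+1$ edges. It is a subdivided theta graph, dumbbell or figure eight, so there are at most $3(j+1)^3$ possible shapes for each $j$. Each shape has on average at most $n^j(K/n)^{j+1}$ copies in $G$. The total is $O(R^4K^{4R}/n)=o(1)$.

A ball of radius $R$ that contains a cycle contains one of length at most $2R+1$. The expected number of such cycles in $G$ is $O(K^{2R})$. On the event (i), each lies in at most $CK^R\log n$ balls. Since $K^{3R}\le n^{3/10}$, Markov's inequality gives the second claim.

(iii) The walks counted by row $e$ of $B^t$ stay in $(G,e_1)_{t+1}$, which contains at most one cycle. In such a graph, a non-backtracking walk either uses no edge of the cycle, or approaches the cycle, follows it in one of the two directions, and leaves it for good. In each of these three cases the walk is determined by its endpoints and its length. So the entries are at most $3$. The ball has no more edges than vertices, so (i) bounds the row sums. The column sums follow from $B^\tp=JBJ$.
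\end{proof}

\section{Proofs of Section \ref{sec:tree}}\label{app:tree}

\begin{proof}[Proof of Lemma \ref{lm:tree}]
We have $\E_xZ_t(g)=\cK^tg(x)$, where
\[
\cK g(x)=\int\kappa(x,x')g(x')\,\pi(dx')=\sum_{j=1,2}\frac{\mu_j}{\Ph2}\,h_j(x)\int h_jg\,d\pi .
\]
In particular,
\begin{equation}\label{eq:K}
\cK h=\mu h,\qquad\cK^t1=\frac{\Ph1}{\Ph2}\rho^th_1\quad(t\ge1),\qquad\cK(h_1h)=\frac{\Ph3}{\Ph2}\,\mu h .
\end{equation}
Given the first $t$ generations, the subtrees $T^u$ with $|u|=t$ are independent. Their expected number is at most $C\rho^t$. Adding conditional variances gives, for any function $F$ of the tree, with $\bar F(x)=\E_xF$,
\begin{equation}\label{eq:var}
\Big\|\sum_{|u|=t}F(T^u)-Z_t(\bar F)\Big\|_*\le C\rho^{t/2}\|F\|_* .
\end{equation}
The choice $F=Z_1(g)$ yields
\begin{equation}\label{eq:step}
\|Z_{t+1}(g)-Z_t(\cK g)\|_*\le C\rho^{t/2}\|g\|_\infty .
\end{equation}
Put $\vartheta=\sqrt\rho/|\mu|<1$. By \eqref{eq:step}, $\|M_{t+1}-M_t\|_*\le C\vartheta^t$. So $M_\infty$ exists, $\|M_t-M_\infty\|_*\le C\vartheta^t$ and $\|Z_t(h)\|_*\le C|\mu|^t$. The case $k=1$, with $h_1\ge\phi_{\min}$, gives $\|Z_t(1)\|_*\le C\rho^t$.

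Given the first generation, each summand of $F_{t,\ell}$ is a product of two independent factors. The degree of the root is Poisson with mean at most $K$. Hence $\|F_{t,\ell}\|_*\le C|\mu|^t\rho^{\ell-t}$. The mean of such a sum over ordered pairs of distinct points of a Poisson process factorises, so
\[
\bar F_{t,\ell}=(\cK^{t+1}h)(\cK^{\ell-t}1)=\frac{\Ph1}{\Ph2}\,\mu^{t+1}\rho^{\ell-t}\,h_1h .
\]
By \eqref{eq:K}, the function $g=h_1h-(\Ph3/\Ph2)h$ has $\cK g=0$. Thus $\|Z_t(g)\|_*\le C\rho^{t/2}$, by \eqref{eq:step} for $t\ge1$ and trivially for $t=0$. Now \eqref{eq:var} gives, in the norm $\|\cdot\|_*$,
\[
\mu^{-2\ell}\sum_{|u|=t}F_{t,\ell}(T^u)=\frac{\Ph1\Ph3}{(\Ph2)^2}\,\mu\,\vartheta^{2(\ell-t)}M_t+O(\vartheta^{2\ell-t}).
\]
Replacing $M_t$ by $M_\infty$ adds an error of the same order. Summing over $t<\ell$ gives $\mu^{-2\ell}Q_\ell=c_kM_\infty+O(\vartheta^\ell)$.
\end{proof}

\section{Proofs of Section \ref{sec:local}}\label{app:local}

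\begin{proof}[Proof of Lemma \ref{lm:density}]
Label the vertices of $U$ by $1,\dots,j$. Let $U^\circ$ be the set of those at depth less than $t$, and let $\mathrm{aut}(U)$ be the number of automorphisms of $U$ that fix the root. By the definition of a Poisson process,
\[
\E F_U(T,o)=\frac1{\mathrm{aut}(U)}\int F(U,x)\prod_{\{i,i'\}\in E(U)}\kappa(x_i,x_{i'})\prod_{i\in U^\circ}e^{-\cK1(x_i)}\ \pi^{\otimes j}(dx).
\]
In $G$, each ball of shape $U$ arises from exactly $\mathrm{aut}(U)$ injections of $U$ into $V$. Put $\delta=jn^{-\gamma}+j^2/n$, which is $o(1)$ uniformly for $j\le n^{\gamma/3}$. By \eqref{eq:gamma}, the number of injections with prescribed spins is $(n/2)^je^{O(\delta)}$.

Fix an injection, and condition on the marks $x_1,\dots,x_j$ of its image. The image is the ball around its root exactly when three independent events occur.
\begin{itemize}
\item The edges of $U$ are present. This has probability $n^{1-j}\prod\kappa(x_i,x_{i'})$.
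\item The other pairs inside the image are absent. This has probability $e^{O(j^2/n)}$.
\item No vertex $v$ outside the image is adjacent to the image of $U^\circ$. Averaging over the independent weights of these vertices, and using \eqref{eq:gamma}, this has probability
\[
\prod_v\Big(1-\frac1n\sum_{i\in U^\circ}\int\kappa\big(x_i,(\sigma_v,\phi)\big)\,\nu(d\phi)+O(j^2/n^2)\Big)
=\exp\Big(-\sum_{i\in U^\circ}\cK1(x_i)+O(\delta)\Big).
\]
\end{itemize}
Multiply these factors, integrate over the weights of the image, and sum over its spins. This gives the first claim. For the second, do the same with injections of two disjoint copies of $U$. The only new requirement is that certain pairs joining the two images be absent, which contributes another factor $e^{O(j^2/n)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
We may assume $F\ge0$. Ball sizes in $G$ and $T$ are dominated by those in Galton--Watson trees with offspring laws $\mathrm{Bin}(n,K/n)$ and $\mathrm{Poi}(K)$. At a fixed radius, each of their moments is therefore bounded uniformly in $n$.

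For a fixed $U$, the function $F_U$ is bounded. The expected number of pairs of vertices whose balls intersect is $O(n)$. By Lemma \ref{lm:density}, $\frac1n\sum_vF_U(G,v)$ thus converges to $\E F_U(T,o)$ in $L^2$.

Given $\epsilon>0$, choose finitely many shapes that together have probability at least $1-\epsilon$ for $(T,o)_t$. By Lemma \ref{lm:density} with $F=1$, the expected fraction of vertices of $G$ whose ball has none of these shapes is at most $\epsilon+o(1)$. By Cauchy--Schwarz, such balls contribute $O(\sqrt\epsilon)+o(1)$ to $\E\frac1n\sum_vF(G,v)$, and $O(\sqrt\epsilon)$ to $\E F(T,o)$. Let $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31, 2007.

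\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{BCN} C.~Bordenave, S.~Coste and R.~R. Nadakuditi. Detection thresholds in very sparse matrix completion. arXiv:2005.06062.

\bibitem{BLM} C.~Bordenave, M.~Lelarge and L.~Massouli\'e. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. \emph{Ann. Probab.} 46, 2018.

\bibitem{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp and R.~van Handel. A new approach to strong convergence. arXiv:2405.16026.

\bibitem{Co} S.~Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{DKMZ} A.~Decelle, F.~Krzakala, C.~Moore and L.~Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E} 84, 2011.

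\bibitem{FSZ} M.~Fernandez V, L.~Stephan and Y.~Zhu. Achieving the Kesten--Stigum bound in the non-uniform hypergraph stochastic block model. arXiv:2604.20907.

\bibitem{Fr} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

\bibitem{GLM0} L.~Gulikers, M.~Lelarge and L.~Massouli\'e. An impossibility result for reconstruction in the degree-corrected stochastic block model. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{GLM} L.~Gulikers, M.~Lelarge and L.~Massouli\'e. Non-backtracking spectrum of degree-corrected stochastic block models. arXiv preprint, September 2016.

\bibitem{Ha} K.~Hashimoto. Zeta functions of finite graphs and representations of $p$-adic groups. \emph{Adv. Stud. Pure Math.} 15, 1989.

\bibitem{HS} S.~B. Hopkins and D.~Steurer. Bayesian estimation from few samples: community detection and related problems. arXiv:1710.00264.

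\bibitem{KN} B.~Karrer and M.~E.~J. Newman. Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E} 83, 2011.

\bibitem{KS} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem{KMM} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a and P.~Zhang. Spectral redemption in clustering sparse networks. \emph{Proc. Natl. Acad. Sci. USA} 110, 2013.

\bibitem{Ma} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014. arXiv:1311.3085.

\bibitem{McK} T.~McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529.

\bibitem{MNS1} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{MNS2} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38, 2018.

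\bibitem{SM} L.~Stephan and L.~Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. \emph{Math. Stat. Learn.} 5, 2022. arXiv:2004.07408.

\bibitem{DR} \emph{Strong convergence of the degree regular block model by the polynomial method.} Preprint, arXiv:2612.17118.

\bibitem{Tao} T.~Tao. Outliers in the spectrum of iid matrices with bounded rank perturbations. \emph{Probab. Theory Related Fields} 155, 2013.

\end{thebibliography}

\end{document}
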